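\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sl Proof.\/} }
\newcommand{\proofof}[1]{\noindent{\sl Proof of #1.\/} }
\newcommand{\finproof}{\unskip\null\hfill$\square$\vskip 0.3cm}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Optimal rates of convergence for the doubly nonlinear equation,
with or without displacement convexity}
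\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal rate at which solutions of
$\rho_t=\dv(|\nabla\rho^m|^{p-2}\nabla\rho^m)$ in $\RR^n$ approach the
Barenblatt solution, for $n\ge2$, $1<p<\infty$ and
$\frac{(n-p)_+}{n(p-1)}<m<\frac1{p-1}$. No symmetry is assumed, and the
convergence is uniform in relative error. For data lying between two
Barenblatt profiles the exponent is explicit, and it cannot be improved
even in $L^1$. Under an integral bound on the tail alone, the relative
error is $O(1/t)$ in the whole non-displacement convexity regime. For
the fast $p$-Laplacian equation this gives the rates predicted by
Bonforte, Chlebicka and Simonov. The proof applies the maximum principle
to the mass of centred balls and to the odd parts of the pressure,
outside a shrinking neighbourhood of the point where the linearised
equation degenerates.
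\end{abstract}

\section{Introduction}
This paper deals with the Cauchy problem
\begin{equation}\label{dnl}
\left\{\begin{array}{ll}
\displaystyle\frac{\partial\rho}{\partial t}
=\dv\left[|\nabla\rho^m|^{p-2}\nabla\rho^m\right],
&(x\in\RR^n,\ t>0)\vspace{.2cm}\\
\rho(t=0)=\rho_0\ge0,&(x\in\RR^n)
\end{array}\right.
\end{equation}
where $n\ge2$, $1<p<\infty$, and $\rho_0$ is integrable with positive
mass. For $p=2$ it is the porous medium or fast diffusion equation, and
for $m=1$ the $p$-Laplacian equation. Its basic theory and its physical
background can be found in \cite{Vaz}. We always assume that
\begin{equation}\label{range}
\max\{0,m_c\}<m<\frac1{p-1},\qquad m_c:=\frac{n-p}{n(p-1)},
\end{equation}
so that the diffusion is fast and mass is conserved. The numbers
\[
q:=\frac p{p-1},\qquad \kappa:=\frac1{p-1}-m,\qquad
\delta:=n(p-1)(m-m_c)=(p-1)(q-n\kappa)
\]
are then positive. With $c(y):=|y|^q/q$ and $D>0$, the Barenblatt
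solutions and their profiles are
\[
\rho_D(t,x)=\frac1{(\delta t)^{n/\delta}}\,
u_D\Big(\frac x{(\delta t)^{1/\delta}}\Big),\qquad
u_D(y)=\Big(D+\frac\kappa m\,c(y)\Big)^{-1/\kappa}.
\]
We write $u_*=u_{D_*}$ for the profile which has the mass of $\rho_0$.
The change of variables
\begin{equation}\label{rescaling}
\rho(t,x)=\frac{u(\tau,y)}{R(t)^n},\quad \tau=\ln R(t),\quad
y=\frac x{R(t)},\quad R(t)=(1+\delta t)^{1/\delta},
\end{equation}
turns \eqref{dnl} into
\begin{equation}\label{fp}
\frac{\partial u}{\partial\tau}
=\dv\left[|\nabla u^m|^{p-2}\nabla u^m+yu\right],\qquad u(\tau=0)=\rho_0,
\end{equation}
and $\rho_D(t+1/\delta)$ into the steady state $u_D$. The energy
associated with \eqref{dnl} is displacement convex exactly when
$\delta\ge1$. The non-displacement convexity regime is thus
\begin{equation}\label{nonconvex}
0<\delta<1,\qquad\mbox{that is,}\qquad m_c<m<\frac{n-p+1}{n(p-1)}.
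\end{equation}

For $p=2$ the speed of convergence to $u_*$ is well understood. The
spectrum of the linearised equation was computed by Denzler and McCann
\cite{DM}, and sharp entropy rates are given in \cite{BBDGV,BDGV}. The
rate $1/t$ in relative error is due to Carrillo and V\'azquez \cite{CV}
for radial data, to Kim and McCann \cite{KM} for $m\le n/(n+2)$, and to
Denzler, Koch and McCann \cite{DKM}, after centring, for all $m_c<m<1$.
At $m=n/(n+2)$ the last two works need an extra integrability condition.

For $p\ne2$, convergence without rate goes back to Kamin and V\'azquez
\cite{KV}. In the displacement convex range, $L^1$-rates were obtained by
Del Pino and Dolbeault \cite{DD} and by Agueh \cite{Ag}. The regime
\eqref{nonconvex} was first treated by Agueh, Blanchet and Carrillo
\cite{ABC}. Their main theorem states that, if $n\ge3$ and
\begin{equation}
u_{D_0}\le\rho_0\le u_{D_1}\quad\mbox{for some }D_0>D_1>0,\tag{H1}
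\end{equation}
then $\|u(\tau)-u_*\|_{L^1}$ decays exponentially at some rate. Chlebicka
and Simonov \cite{CS} gave a constructive proof of the underlying
Hardy--Poincar\'e inequality.

More is known for $m=1$ and $p<2$. Bonforte, Simonov and Stan \cite{BSS}
showed that in this case the relative error tends to zero uniformly if
and only if
\begin{equation}
\sup_{R>0}\ R^{q/\kappa-n}\int_{|x|>R}\rho_0\dd x<\infty.\tag{H0}
\end{equation}
The work closest to ours is that of Bonforte, Chlebicka and Simonov
\cite{BCS}, also for $m=1$. They point out and repair gaps in \cite{ABC}.
They obtain a positive rate in relative error under (H0), assuming (H1) as
well when $\delta\le p\kappa$. Their optimal entropy rates concern
radially decreasing $C^2$ data with a controlled derivative. For general
data the optimal rates are listed as unknown in \cite[Table~1]{BCS}, where
the relative error is predicted to be $O(\ee^{-\delta\tau})$ if $\delta<1$
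and $O(\ee^{-\tau})$ if $\delta\ge1$.

Our purpose is to determine the optimal rates for all $m$ and $p$ in
\eqref{range}, with no symmetry, monotonicity or smoothness of the data.
Set
\begin{equation}\label{Lstar}
\Lambda_*:=\left\{\begin{array}{ll}
\min\{1,\delta\}&\mbox{if }\delta\ge p\kappa,\vspace{.15cm}\\
\dfrac{(\delta+p\kappa)^2}{4p\kappa}
&\mbox{if }\delta<p\kappa\mbox{ and }p\le n,\vspace{.15cm}\\
\min\Big\{1,\dfrac{(\delta+p\kappa)^2}{4p\kappa}\Big\}
&\mbox{if }\delta<p\kappa\mbox{ and }p>n.
\end{array}\right.
\end{equation}

\begin{theorem}[Optimal rate of convergence]\label{main}
Assume \eqref{range} and {\rm (H1)}, and let $u$ solve \eqref{fp}. There
is a constant $M=M(m,n,p,\rho_0)$ such that, for all $\tau\ge0$,
\begin{equation}\label{maindecay}
\|u(\tau)-u_*\|_{L^1(\RR^n)}
+\Big\|\frac{u(\tau)}{u_*}-1\Big\|_{L^\infty(\RR^n)}
\le M\ee^{-\Lambda_*\tau}.
\end{equation}
For every $m$, $n$, $p$ there is a datum satisfying {\rm (H1)} for which
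\begin{equation}\label{sharp}
\lim_{\tau\to\infty}\frac1\tau\ln\|u(\tau)-u_*\|_{L^1(\RR^n)}=-\Lambda_*.
\end{equation}
\end{theorem}

In the original variables, $\rho(t)$ approaches $\rho_{D_*}(t+1/\delta)$
at the rate $t^{-\Lambda_*/\delta}$. The second result removes (H1). It
applies for instance to every compactly supported datum.

\begin{theorem}[General data]\label{general}
Assume \eqref{range} and {\rm (H0)}, and let $\rho$ solve \eqref{dnl}.
There are constants $C$ and $t_0$ such that, for all $t\ge t_0$,
\begin{equation}\label{generaldecay}
\|\rho(t)-\rho_{D_*}(t)\|_{L^1(\RR^n)}
+\Big\|\frac{\rho(t)}{\rho_{D_*}(t)}-1\Big\|_{L^\infty(\RR^n)}
\le C\,t^{-\min\{1,1/\delta\}}.
\end{equation}
This rate, which is $1/t$ throughout \eqref{nonconvex}, is optimal for
both norms.
\end{theorem}

If the relative error of a solution is finite at some time, then (H0)
holds at that time. So \eqref{generaldecay} is true for every solution
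which converges in relative error at all. For $m=1$, Theorem~\ref{general}
is the prediction of \cite{BCS}. For $p=2$ and $m=n/(n+2)$, it shows that
the extra condition in \cite[Theorem~1.1]{DKM} can be dropped. We also
obtain weighted estimates for data in between (H0) and (H1)
(Theorem~\ref{weighted}), and the optimal exponent $2\Lambda_*$ for the
relative entropy (Corollary~\ref{entropy}).

For $m=1$, the quantities $\delta$ and $(\delta+p\kappa)^2/(4p\kappa)$
already appear in the radial analysis of \cite{BCS}. The number $1$ in
\eqref{Lstar} comes from translations. It can decide the rate even in the
regime \eqref{nonconvex}, as it does for $n<p<n+1$ and $\delta$ close to
$1$. Unlike the constants of \cite{BCS}, our constants $M$, $C$ and $t_0$
rely on a compactness argument and are not explicit.

The obstacle for $p\ne2$ is that $\nabla u_*$ vanishes at the origin. The
linearised equation is singular or degenerate there, and does not
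approximate the nonlinear one uniformly. In \cite{ABC} this is handled by
comparing Fisher informations, at the price of a constant factor in the
rate. We use no entropy, and we linearise only outside a ball whose radius
shrinks exponentially. There we estimate the mass of centred balls and the
difference between the pressure and its mirror images. Both obey a maximum
principle with explicit barriers. The barriers blow up at the origin, so a
crude bound on the boundary of the small ball is enough. A nonlinear
barrier then carries the estimate to the origin.

Several ingredients are borrowed. Comparison of integrated quantities is
used for $p=2$ in \cite{CV,KM}, and comparison with mirror images is
Aleksandrov's reflection method. The weighted supremum norms, and the
relation between weight and rate, follow \cite{DKM}. The global bounds of
Section~\ref{sec:without} adapt the global Harnack principle of
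\cite{BV,BSS}.

Section~\ref{sec:without} contains the regularity and comparison tools and
the convergence in relative error without rate. Section~\ref{sec:linear}
treats the linearised equation outside a shrinking ball. The decay
estimates are proved in Section~\ref{sec:nonlinear}, and \eqref{sharp} in
Section~\ref{sec:optimal}.

\section{Convergence without rate}\label{sec:without}
Write $a(\xi):=|\xi|^{p-2}\xi$. Besides the classical theory of uniformly
parabolic equations \cite{AS,LSU}, we use three known facts, valid in the
range \eqref{range}.
\begin{itemize}
\item[(K1)] Problem \eqref{dnl} has a unique semigroup solution
$\rho\in C([0,\infty);L^1(\RR^n))$, which is a continuous weak solution
for $t>0$. Mass is conserved. For two solutions,
$\int(\rho-\tilde\rho)_+\dd x$ is non-increasing, so that order is
preserved. The functions $\rho_D(t+T,x-x_0)$, $T>0$, are such solutions.
See \cite{Vaz}, \cite[Sections 1--2]{ABC} and, for continuity,
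\cite{BDGLS1}.
\item[(K2)] There is $C=C(m,n,p)$ such that, for all $x\in\RR^n$ and
$t,R>0$,
\[
\rho(t,x)\le Ct^{-n/\delta}\Big(\int_{B_R(x)}\rho_0\Big)^{p/\delta}
+C\Big(\frac t{R^p}\Big)^{\frac1{\kappa(p-1)}}.
\]
This is the integral Harnack inequality \cite[Theorem~1.13]{BDGLS1},
applied to $\rho^m$.
\item[(K3)] Let $U$ be a bounded weak solution of
$\partial_sU=\dv(k(U)a(\nabla U))$ in a cylinder, with $k$ Lipschitz and
between two positive constants. Then $U$ and $\nabla U$ are H\"older
continuous away from the parabolic boundary. Their norms depend only on
$n$, $p$, the bounds on $U$ and $k$, and the distance to that boundary.
This follows from \cite[Chapters III--IV]{DiB} and
\cite[Theorem~1.1]{BDGLS2}.
\end{itemize}

We work with the pressure, its equilibrium value and their difference:
\[
P:=\frac m\kappa u^{-\kappa},\qquad
V:=\frac m\kappa u_*^{-\kappa}=d+c,\qquad g:=P-V,
\]
where $d:=mD_*/\kappa$. Since $a(\nabla u^m)=-u\,a(\nabla P)$, a positive
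solution of \eqref{fp} satisfies
\begin{equation}\label{pressure}
\partial_\tau u=-\dv(uJ),\qquad
\partial_\tau P=\NN[P]:=\kappa P\dv J-\nabla P\cdot J,
\end{equation}
with $J:=a(\nabla P)-y$. Note that $a(\nabla c)=y$. The distance to
equilibrium is measured by
\[
N_\theta(\tau):=\sup_{\RR^n}\frac{|g(\tau)|}{V^\theta},\qquad0<\theta\le1.
\]
For functions of the form $Q=\alpha+\beta c$, with $\beta>0$,
\begin{equation}\label{Nquad}
\NN[Q]=(\beta^{p-1}-1)(n\kappa Q-q\beta c).
\end{equation}
Hence $\alpha(\tau)+\beta(\tau)c$ solves \eqref{pressure} when
\begin{equation}\label{ode}
\alpha'=n\kappa\,\alpha\,(\beta^{p-1}-1),\qquad
\beta'=-(q-n\kappa)\,\beta\,(\beta^{p-1}-1).
\end{equation}
Along \eqref{ode}, $\beta$ tends monotonically to $1$ and
$\alpha\beta^{n\kappa/(q-n\kappa)}$ is constant. For $\alpha>0$ these
solutions are the rescaled pressures of the functions $\rho_D(t+T)$. By
comparison with them, if $P/V$ lies between two positive constants at a
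time $\tau_0$, then it does so uniformly for $\tau\ge\tau_0$. In the same
way there is $C_1=C_1(m,n,p)\ge1$ such that
\begin{equation}\label{stable}
N_1(\tau_0)\le\tfrac12\quad\Longrightarrow\quad
N_1(\tau)\le C_1N_1(\tau_0)\quad\mbox{for all }\tau\ge\tau_0.
\end{equation}

Let $\Omega_r:=\{r/2\le|y|\le2r\}$ and
$S(\tau,r):=\sup_{[\tau-1,\tau]\times\Omega_r}|g|$. The next lemma does
not require $u$ and $u_*$ to have the same mass.

\begin{lemma}[Scale-invariant estimates]\label{regularity}
Let $u$ be a solution of \eqref{fp}.
\begin{itemize}
\item[{\rm(i)}] Suppose that $P/V$ lies between two positive constants for
$\tau\ge\tau_0$, and let $\tau_1>\tau_0$. Then $P$ and $\nabla P$ are
uniformly H\"older continuous on $[\tau_1,\infty)\times B_R$ for every
$R$, and $|\nabla P|\le C(1+|y|)^{q-1}$ for $\tau\ge\tau_1$.
\item[{\rm(ii)}] There are $\epsilon_1,C>0$, depending only on $m,n,p,d$,
with the following property. If $r>0$ and $S(\tau,r)\le\epsilon_1r^q$,
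then $g$ is smooth near $\{\tau\}\times\partial B_r$, and on this set
\begin{equation}\label{derivatives}
|\nabla g|\le\tfrac12|\nabla c|,\qquad
r^j|\nabla^jg|\le CS(\tau,r)\quad(j=1,2,3).
\end{equation}
\end{itemize}
\end{lemma}

\proof Fix $\tau$ and $r$, and put $b:=r^q/(d+r^q)\in(0,1)$. The function
\[
W(s,X):=\frac{P(\tau+bs,rX)-d}{r^q}=c(X)+\frac{g(\tau+bs,rX)}{r^q}
\]
is a weak solution of
\begin{equation}\label{eqW}
\partial_sW=\kappa(1-b+bW)\big(\dv a(\nabla W)-n\big)
-b\,\nabla W\cdot\big(a(\nabla W)-X\big).
\end{equation}
Consider case (i) with $r\ge1$, or case (ii) with $\epsilon_1$ small. On a
fixed cylinder $[-s_0,0]\times\Omega_1$, the function $W$ is bounded and
$1-b+bW$ lies between two positive constants, uniformly in $\tau$ and $r$.
To remove the drift, let $\varrho:=(1+\delta bs)^{1/\delta}$ and define
$U$, on a smaller fixed cylinder, by
\[
1+bU(s,X)=\varrho^{-n}
\Big[1-b+b\,W\Big(\frac{\ln\varrho}b,\frac X\varrho\Big)\Big]^{-1/\kappa}.
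\]
Up to constant scalings, this undoes \eqref{rescaling}, and
\[
\partial_sU=\kappa^{p-1}\dv\big[(1+bU)^{(m-1)(p-1)}a(\nabla U)\big].
\]
The map $(s,X,W)\mapsto(s,X,U)$ given by these formulas is smooth and
invertible, uniformly in $b$. Indeed it extends smoothly to $b=0$, where
it reads $U=-ns-(W-1)/\kappa$. So (K3) gives uniform interior H\"older
bounds for $W$ and $\nabla W$, up to $s=0$. This proves (i) for
$|y|\ge1$. In $B_2$ one undoes \eqref{rescaling} over a short time
interval and applies (K3) to the density itself.

In case (ii) we have $|W-c|\le\epsilon_1$. Interpolation with the H\"older
bound on $\nabla W$ gives $|\nabla W-\nabla c|\le\frac12|\nabla c|$ in an
interior cylinder, if $\epsilon_1$ is small. For such gradients
\eqref{eqW} is uniformly parabolic, with smooth coefficients, uniformly in
$b$. Difference quotients and Schauder estimates then bound all
derivatives of $W$ in a smaller cylinder. Since $c$ also solves
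\eqref{eqW}, the difference $W-c$ solves a homogeneous linear uniformly
parabolic equation whose coefficients have bounded derivatives. Its
interior derivatives are therefore bounded by $C\sup|W-c|\le CS/r^q$,
which is \eqref{derivatives}.
\finproof

We also need to compare solutions on subdomains. Let $I$ be an open time
interval. We call a density \emph{tame} on a subset of $I\times\RR^n$ if
its pressure satisfies $V/C\le P\le CV$ and
$|\nabla P|\le C(1+|y|)^{q-1}$ there, with $C$ locally uniform in
$\tau\in I$. The following is an elementary case of Kato's inequality;
compare \cite{Ot}.

\begin{lemma}[Local comparison]\label{kato}
Let $u_1$ and $u_2$ be a positive continuous weak subsolution and
supersolution of \eqref{fp} in an open set $\OO\subset I\times\RR^n$, and
let $w:=u_1-u_2$. Assume that both are tame on $\{w>0\}$, and that
$\limsup w\le0$ at each point of $\partial\OO\cap(I\times\RR^n)$. Extend
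$w_+$ by zero outside $\OO$. Then, as distributions on $I\times\RR^n$,
\begin{equation}\label{eqkato}
\partial_\tau w_+\le\dv(\one_{\{w>0\}}\Phi),\qquad
\Phi:=a(\nabla u_1^m)-a(\nabla u_2^m)+yw,
\end{equation}
and $\int w_+\dd y$ is non-increasing on $I$.
\end{lemma}

\proof We have $\partial_\tau w\le\dv\Phi$ and
$a(\nabla u_i^m)=m^{p-1}u_i^{(m-1)(p-1)}a(\nabla u_i)$. By tameness and
the monotonicity of $a$, the inequality $\Phi\cdot\nabla w\ge-Cw$ holds on
the part of $\{w>0\}$ lying in any compact subset of $I\times\RR^n$. Let
$H_\epsilon(w):=\min\{1,(w-\epsilon)_+/\epsilon\}$ and
$0\le\zeta\in C_c^\infty(I\times\RR^n)$. The function $H_\epsilon(w)\zeta$
has compact support in $\OO$, and is an admissible test function after
Steklov averaging. Moreover
\[
-H_\epsilon'(w)\,\Phi\cdot\nabla w\le2C\,\one_{\{\epsilon<w<2\epsilon\}}
\]
on the support of $\zeta$, and the right-hand side tends to zero
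pointwise. Letting $\epsilon\to0$ gives \eqref{eqkato}. Finally,
$|\Phi|\le C(1+|y|)u_*$ on $\{w>0\}$. If \eqref{eqkato} is tested with
$\zeta_1(\tau)\zeta_2(y/R)$, where $\zeta_2$ is a cut-off function equal
to $1$ on $B_1$, the flux term is thus $O(\int_{|y|>R}u_*)$. It vanishes
as $R\to\infty$.
\finproof

\begin{proposition}[Convergence in relative error]\label{norate}
Under {\rm (H0)}, $N_1(\tau)\to0$ as $\tau\to\infty$.
\end{proposition}

\proof The pressure of $\rho_D$ in the original variables is
\begin{equation}\label{barpressure}
\frac m\kappa\rho_D(t,x)^{-\kappa}
=\frac m\kappa D\,(\delta t)^{n\kappa/\delta}+(\delta t)^{1-q}c(x).
\end{equation}
By (H0) and (K2) with $R=\max\{1,|x|/2\}$, we have
$\rho(1,x)\le C(1+|x|)^{-q/\kappa}$. Choosing $T$ large and then $D$
small, we get $\rho(1)\le\rho_D(T)$. Hence $\rho(t)\le\rho_D(t-1+T)$ for
$t\ge1$.

For a lower bound, choose by continuity $t_1>2$, $x_0$ and $r,\eta>0$ such
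that $\rho\ge\eta$ on $[2,t_1]\times\overline{B_r(x_0)}$. Let
$\underline\rho(t,x):=\rho_{D'}(t-2,x-x_0)$. If $D'$ is large,
\eqref{barpressure} shows that $\underline\rho\le\eta$ on
$(2,t_1]\times\partial B_r(x_0)$ and on $\{t_1\}\times\RR^n$. Let
$\rho^j\ge\rho$ be the solution with $\rho^j(1)=\rho(1)+u_*/j$. After
rescaling, $\rho^j$ is tame for $t>1$ by Lemma~\ref{regularity}(i), and
$\underline\rho$ is tame for $t>2$. By Lemma~\ref{kato},
\[
t\mapsto\int_{|x-x_0|>r}(\underline\rho-\rho^j)_+\dd x
\]
is non-increasing on $(2,t_1)$. It tends to zero as $t\downarrow2$, so
$\underline\rho(t_1)\le\rho^j(t_1)$ in $\RR^n$. Letting $j\to\infty$ and
using (K1), we obtain $\underline\rho\le\rho$ for $t\ge t_1$.

In the rescaled variables both bounds have pressures of the form
$\alpha(\tau)+\beta(\tau)c(y-\ee^{-\tau}x')$, where $\alpha$ has a
positive limit and $\beta\to1$. Therefore $P/V$ lies between two positive
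constants for large $\tau$, and
\[
|g(\tau,y)|\le C+o(1)V(y)\qquad\mbox{as }\tau\to\infty,
\mbox{ uniformly in }y.
\]
It remains to show that $u(\tau)\to u_*$ locally uniformly.

We use the $L^1$-distance as a Lyapunov function. Let $\tau_j\to\infty$.
By Lemma~\ref{regularity}(i), a subsequence of $u(\tau_j+\cdot)$ converges
locally uniformly, with its gradient, to a tame solution $u_\infty$ on
$\RR\times\RR^n$. Let $w:=u_\infty-u_*$. By (K1) and dominated
convergence, $\int w\dd y=0$ and $\int w_+\dd y$ does not depend on time.
The difference of the two sides of \eqref{eqkato} is a non-negative
measure, and the test functions $\zeta_1(\tau)\zeta_2(y/R)$ show that it
is zero. For $y\ne0$ we can write $\Phi=\mathsf A\nabla w+\mathsf b\,w$,
with $\mathsf b$ locally bounded and
\[
\mathsf A=m^{p-1}u_\infty^{(m-1)(p-1)}
\int_0^1\nabla a(\nabla u_*+s\nabla w)\dd s.
\]
The eigenvalues of the integral are comparable to
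$(|\nabla u_*|+|\nabla u_\infty|)^{p-2}$, and $\nabla u_*\ne0$. Thus $w_+$
is a non-negative weak solution of a linear, locally uniformly parabolic
equation on the connected set $\RR^n\setminus\{0\}$. If
$w_+(0)\not\equiv0$, Harnack's inequality \cite{AS} gives $w(1,y)>0$ for
all $y\ne0$, which contradicts $\int w\dd y=0$. Hence $w(0)\le0$, and so
$w(0)=0$.
\finproof

For $0<\theta\le1$ we shall also consider the hypothesis
\begin{equation}\label{Htheta}
\Big|\ln\frac{\rho_0(x)}{u_*(x)}\Big|\le C(1+|x|)^{-q(1-\theta)}
\qquad(x\in\RR^n).
\end{equation}
For every such $\theta$, it follows from (H1) and implies (H0).

\begin{lemma}[Propagation of tails]\label{tails}
Under \eqref{Htheta}, $P/V$ lies between two positive constants and
$N_\theta$ is bounded, uniformly for $\tau\ge0$.
\end{lemma}

\proof The first assertion was noted after \eqref{ode}, and it settles the
case $\theta=1$. Let $\theta<1$. By \eqref{Htheta}, $K:=N_\theta(0)$ is
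finite. Choose $s_0\ge\max\{1,d\}$ with $Ks_0^{\theta-1}\le1/2$, and let
$s\ge s_0$. Let $P^\pm=\alpha^\pm+\beta^\pm c$ solve \eqref{ode} with
\[
P^\pm(0)=V\pm Ks^{\theta-1}(s+V).
\]
Since $V^\theta\le s^{\theta-1}(s+V)$, we have
$P^-(0)\le P(0)\le P^+(0)$. Then $P\le P^+$ by (K1). The coefficient
$\alpha^-$ may be negative, but Lemma~\ref{kato} applies in
$\OO=\{P^->0\}$, at whose boundary the density of $P^-$ blows up. It gives
$P\ge P^-$. At all times $|\alpha^\pm|\le Cs^\theta$ and
$|\beta^\pm-1|\le Ks^{\theta-1}$. Taking $s=V(y)$ yields
$|g(\tau,y)|\le CV(y)^\theta$ where $V\ge s_0$. Elsewhere $g$ is bounded
by the first assertion.
\finproof

\section{Linear stability}\label{sec:linear}
Write $r=|y|$ and $\omega=y/r$. The linearisation of $\NN$ at $V$ is
\[
Lg:=\kappa V\dv(A\nabla g)-(p-1)\,y\cdot\nabla g,\qquad
A:=\nabla a(\nabla c)=r^{2-q}\big({\rm Id}+(p-2)\,\omega\otimes\omega\big).
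\]
Let $\DD:=r\partial_r$ and $\chi:=c/V$, so that $\DD V=q\chi V$ and
$\DD\chi=q\chi(1-\chi)$. We need two operators on functions of $r$:
\begin{align*}
L_0z&:=\frac{\kappa(p-1)}{q\chi}\,
\DD\Big[\DD z+\Big(n-q\Big(1+\frac1\kappa\Big)\chi\Big)z\Big],\\
L_1z&:=\frac\kappa{q\chi}\Big[(p-1)\big(\DD^2z+(n-q)\DD z\big)-(n-1)z\Big]
-(p-1)\DD z.
\end{align*}
The first will govern the mass of centred balls. The second is the action
of $L$ on the first spherical harmonics: for a unit vector $\vv$,
\begin{equation}\label{harmonic}
L\big(z(r)\,\omega\cdot\vv\big)=(L_1z)\,\omega\cdot\vv.
\end{equation}
The decay rates are expressed through
\[
\lambda(\theta):=\theta\big(\delta+p\kappa(1-\theta)\big),\qquad
\theta_*:=\frac{\delta+p\kappa}{2p\kappa},\qquad
\mu:=\frac{(n-1)\kappa}q.
\]
The parabola $\lambda$ attains its maximum $(\delta+p\kappa)^2/(4p\kappa)$
at $\theta_*$. Also $\lambda(1)=\delta$ and $\lambda(1/p)+\mu=1$. For
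$0<\theta\le1$ we set
\begin{equation}\label{Ltheta}
\Lambda(\theta):=\left\{\begin{array}{ll}
\lambda(\theta)&\mbox{if }\theta\le1/p,\\
\min\{1,\lambda(\theta)\}&\mbox{if }\theta>1/p.
\end{array}\right.
\end{equation}
Then
\begin{equation}\label{best}
\Lambda_*=\Lambda(\min\{1,\theta_*\}).
\end{equation}
Indeed, $\theta_*\ge1$ means $\delta\ge p\kappa$. If $p>n$, then
$\theta_*>1/2>1/p$. If $p\le n$ and $1/p<\theta_*<1$, then
$\lambda(\theta_*)=1-\mu+p\kappa(\theta_*-1/p)^2\le1-(n-p)\kappa/q\le1$.

For each $\theta>0$, fix a smooth positive function $\phi_\theta$ on
$(0,\infty)$ with
\[
\phi_\theta=r^{-1/2}\quad\mbox{for }r\le1,\qquad
\phi_\theta=V^\theta\quad\mbox{for }r\ge2.
\]

\begin{lemma}[Explicit barriers]\label{barriers}
Let $\theta>0$, $j:=\theta-1/p$ and $\psi:=r^{q-1}V^j$. Then
\begin{align}
-L_0V^\theta&=\big[\lambda(\theta)
+p(1-\theta)\big(1+\kappa(1-\theta)\big)(1-\chi)\big]V^\theta,\label{id0}\\
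-L_1\psi&=\big[\lambda(\theta)+\mu
-pj\big(1+\kappa(1-j)\big)(1-\chi)\big]\psi.\label{id1}
\end{align}
In particular $L_0V=-\delta V$ and $L_1r^{q-1}=-r^{q-1}$. For $i=0,1$,
\begin{equation}\label{ends}
\lim_{r\to0}\frac{L_i\phi_\theta}{\phi_\theta}=-\infty,\qquad
\lim_{r\to\infty}\frac{L_i\phi_\theta}{\phi_\theta}=-\lambda(\theta)-i\mu.
\end{equation}
\end{lemma}

\proof Let $k:=1+1/\kappa-\theta$. For $z=V^\theta$ the bracket in $L_0$
equals $(n-qk\chi)V^\theta$. Hence
\[
\frac{L_0V^\theta}{\kappa(p-1)V^\theta}
=\theta(n-qk\chi)-qk(1-\chi)=\theta(n-qk)-qk(1-\theta)(1-\chi),
\]
which is \eqref{id0}. Next, $\DD\psi=(q-1+qj\chi)\psi$, and so
\[
\frac{\DD^2\psi+(n-q)\DD\psi}\psi
=(q-1+qj\chi)(n-1+qj\chi)+q^2j\chi(1-\chi).
\]
Since $(p-1)(q-1)=1$, it follows that
\[
-\frac{L_1\psi}\psi=1+pj\chi-\kappa(p-1)j\big(n+q-2+qj\chi+q(1-\chi)\big).
\]
This is affine in $\chi$, with slope $pj(1+\kappa(1-j))$ and value
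$\lambda(\theta)+\mu$ at $\chi=1$. This proves \eqref{id1}.

As $r\to0$, the quotient $r^qL_i\phi_\theta/(\kappa(p-1)d\,\phi_\theta)$
tends to $-\frac12(n-\frac12)$ for $i=0$ and to
$-(q-\frac12)(n-\frac32)$ for $i=1$. Both limits are negative. As
$r\to\infty$, the coefficients of $L_i$, written as a polynomial in $\DD$,
tend to those of $L_\infty-i\mu$, where
\begin{equation}\label{Linfty}
L_\infty:=\frac{\kappa(p-1)}q\,\DD(\DD-2q\theta_*).
\end{equation}
Since $L_\infty r^{q\theta}=-\lambda(\theta)r^{q\theta}$, we obtain
\eqref{ends}.
\finproof

Given $0<\sigma\le\mu/3$, $0<\xi_0\le1$ and $T>0$, let
\begin{equation}\label{Sigma}
\xi(\tau):=\xi_0\ee^{-\sigma\tau},\qquad
\Sigma:=\{(\tau,y):\ 0\le\tau\le T,\ |y|\ge\xi(\tau)^2\}.
\end{equation}
We treat two situations at once. In the \emph{radial case}, $h$ is a
smooth radial function on $\Sigma$, $\mathcal L:=L_0$ and $Y:=1$. In the
\emph{odd case}, $h$ is a smooth function on
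$\Sigma\cap\{y\cdot\vv\ge0\}$, $\mathcal L:=L$ and $Y:=\omega\cdot\vv$.

\begin{theorem}[Linear decay outside a shrinking ball]\label{linear}
Let $0<\theta\le1$ and $\Lambda=\Lambda(\theta)$. In either case, assume
that
\[
|h(0)|\le K_0V^\theta Y,\quad
|h|\le K\ee^{-\Lambda\tau}V^\theta Y,\quad
|\partial_\tau h-\mathcal Lh|\le K\xi(\tau)\,\ee^{-\Lambda\tau}V^\theta Y.
\]
Then
\[
|h|\le C\,(K_0+\xi_0K)\,\ee^{-\Lambda\tau}\phi_\theta\,Y,
\]
where $C$ depends only on $m,n,p,d,\theta$ and $\sigma$.
\end{theorem}

\proof Write $\phi=\phi_\theta$. In the radial case let $i=0$ and
$\psi:=V^\theta$. In the odd case let $i=1$ and
$\psi:=r^{q-1}V^{\min\{0,\theta-1/p\}}$. By \eqref{Ltheta}, \eqref{id0}
and \eqref{id1},
\[
(L_i+\Lambda)\psi\le0,\qquad \psi\le CV^\theta,\qquad V^\theta\le C\phi.
\]
There is a constant $B>0$ such that
\[
(L_i+\Lambda+2\sigma)\phi\le B\sigma\psi\qquad\mbox{on }(0,\infty).
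\]
Indeed, by \eqref{ends} the left-hand side is negative for small $r$. For
large $r$ it is $O(\psi)$ if $i=0$, and it is negative if $i=1$ because
$\Lambda+2\sigma<\lambda(\theta)+\mu$. Now define
\[
H(\tau,r):=\ee^{-\Lambda\tau}
\big[B(1-\ee^{-\sigma\tau})\psi+\ee^{-\sigma\tau}\phi\big]
\le C\ee^{-\Lambda\tau}\phi.
\]
It satisfies
\[
\partial_\tau H-L_iH
\ge\ee^{-(\Lambda+\sigma)\tau}\big[B\sigma\psi-(L_i+\Lambda+\sigma)\phi\big]
\ge\sigma\ee^{-(\Lambda+\sigma)\tau}\phi.
\]
Moreover $H(0)=\phi$. On the inner boundary $r=\xi(\tau)^2$ we have
$\phi=1/\xi(\tau)$, so that $\xi_0H\ge\ee^{-\Lambda\tau}$ there. In view
of \eqref{harmonic}, for a suitable $C$ the two functions
\[
C(K_0+\xi_0K)HY\pm h
\]
are supersolutions of $\partial_\tau-\mathcal L$. They are non-negative at
$\tau=0$, on the inner boundary and, in the odd case, on the hyperplane
$y\cdot\vv=0$. Choose $k$ with $L_iV^2\le kV^2$ for $r\ge\xi(T)^2$, and
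add the supersolution $\epsilon\,\ee^{k\tau}V^2Y$. The sums are also
non-negative for large $r$, so they are non-negative everywhere by the
classical maximum principle. It remains to let $\epsilon\to0$.
\finproof

\section{Nonlinear stability}\label{sec:nonlinear}
In the conclusion of Theorem~\ref{linear} the a priori bound $K$ carries
the small factor $\xi_0$. This lets us close a nonlinear estimate with no
loss in the exponent. As \eqref{fp} is autonomous, we may shift the origin
of time.

\begin{proposition}[A priori decay]\label{apriori}
Let $0<\theta\le1$ and $0<\sigma\le\mu/3$. There are $\xi_0\in(0,1)$ and
$C_0\ge1$, depending only on $m,n,p,d,\theta,\sigma$, with the following
property. Let $u$ be a solution for $\tau\ge-1$ with the mass of $u_*$.
Let $T>0$, and assume that $N_\theta$ is bounded on $[-1,T]$ and that
\begin{equation}\label{small}
N_1(\tau)\le\xi(\tau)^{4q+1}\qquad(-1\le\tau\le T).
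\end{equation}
Then
\[
N_\theta(\tau)\le C_0\,\ee^{-\Lambda(\theta)\tau}\sup_{[-1,0]}N_\theta
\qquad(-1\le\tau\le T).
\]
\end{proposition}

Write $\Lambda=\Lambda(\theta)$, $\phi=\phi_\theta$, and
\[
K_0:=\sup_{[-1,0]}N_\theta,\qquad
K:=\sup_{-1\le\tau\le T}\ee^{\Lambda\tau}N_\theta(\tau).
\]
The constants $C$ below do not depend on $u$, $T$ or $\xi_0$. We denote
the mean over $\partial B_r$ by $\langle\cdot\rangle$, and introduce
\begin{equation}\label{defz}
Z(\tau,r):=\frac\kappa{|\mathbb S^{n-1}|}\int_{B_r}(u_*-u)\dd y,\qquad
z:=\frac{VZ}{r^nu_*}.
\end{equation}
The proof rests on three claims, each valid for $\xi_0$ small enough.
\medskip

\noindent{\bf Claim 1:} On $\Sigma$,
$\ \osc_{\partial B_r}g(\tau)\le C(K_0+\xi_0K)\,\ee^{-\Lambda\tau}\phi(r)$.
\medskip

\noindent{\bf Claim 2:} On $\Sigma$,
$\ |z(\tau,r)|\le C(K_0+\xi_0K)\,\ee^{-\Lambda\tau}\phi(r)$.
\medskip

\noindent{\bf Claim 3:} There is $r_1=r_1(m,n,p,d,\theta)>0$ with the
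following property. If $|g|\le K_1\ee^{-\Lambda\tau}$ on the parabolic
boundary of $[0,T]\times B_{r_1}$, then $|g|\le2K_1\ee^{-\Lambda\tau}$ in
the whole cylinder.
\medskip

We start with some common estimates. Take $\xi_0$ so small that
$N_1\le1/2$ on $[-1,T]$. Let $\varsigma:=S(\tau,r)/r^q$. On $\Sigma$ we
have $V/r^q\le C\xi^{-2q}$, so \eqref{small} gives
$\varsigma\le C\xi^{2q+1}\le\epsilon_1$. Thus Lemma~\ref{regularity}(ii)
applies at every point of $\Sigma$. Moreover
\begin{equation}\label{Sbounds}
S(0,r)\le CK_0V^\theta,\qquad S\le CK\ee^{-\Lambda\tau}V^\theta,\qquad
V\varsigma^2=\frac V{r^q}\,\varsigma\,S\le C\xi S.
\end{equation}

\proofof{Claim 1} By \eqref{derivatives}, Taylor's formula and the
homogeneity of $a$,
\begin{equation}\label{taylor}
|\nabla^jJ|\le Cr^{1-j}\varsigma,\qquad
|\nabla^j(J-A\nabla g)|\le Cr^{1-j}\varsigma^2\qquad(j=0,1,2)
\end{equation}
on $\Sigma$. By \eqref{pressure}, the remainder $f:=\partial_\tau g-Lg$ is
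\[
f=\kappa V\dv(J-A\nabla g)-\nabla V\cdot(J-A\nabla g)
+\kappa g\dv J-\nabla g\cdot J.
\]
Since $r^q\le qV$, we get
$|f|+r|\nabla f|\le CV\varsigma^2\le C\xi S$.

Fix a unit vector $\vv$. Let $\hat y:=y-2(y\cdot\vv)\vv$ and
$h(\tau,y):=g(\tau,y)-g(\tau,\hat y)$. As $L$ commutes with reflections,
$\partial_\tau h-Lh=f(\tau,y)-f(\tau,\hat y)$. For $y\cdot\vv\ge0$, the
points $y$ and $\hat y$ are joined on $\partial B_r$ by an arc of length
at most $\pi r\,\omega\cdot\vv$. Therefore
\[
|h|\le CS\,\omega\cdot\vv,\qquad
|\partial_\tau h-Lh|\le C\xi S\,\omega\cdot\vv.
\]
By \eqref{Sbounds}, the odd case of Theorem~\ref{linear} applies,
uniformly in $\vv$. The claim follows, because any two points of
$\partial B_r$ are exchanged by one of these reflections.
\finproof

\proofof{Claim 2} Let
\[
G:=\kappa V\Big(1-\frac u{u_*}\Big)=V\,\Gamma\Big(\frac gV\Big),\qquad
\Gamma(s):=\kappa\big(1-(1+s)^{-1/\kappa}\big)=s+O(s^2).
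\]
Since $N_1\le1/2$, the functions $|G|$ and $|g|$ are comparable. Using the
equality of masses, we have
\begin{equation}\label{Zint}
Z(\tau,r)=\int_0^r\frac{u_*}V\langle G\rangle s^{n-1}\dd s
=-\int_r^\infty\frac{u_*}V\langle G\rangle s^{n-1}\dd s.
\end{equation}
We use the first integral for $r\le1$. For $r\ge1$ we use the second,
together with $q/\kappa>n$ and $\theta\le1$. This gives
$|z|\le CN_\theta(\tau)V^\theta$.

Differentiating \eqref{Zint} in $r$, and integrating \eqref{pressure} over
$B_r$, we find
\begin{equation}\label{exactz}
\DD z+\Big(n-q\Big(1+\frac1\kappa\Big)\chi\Big)z=\langle G\rangle,\qquad
\partial_\tau z=\frac{\kappa V}{ru_*}\langle uJ\cdot\omega\rangle.
\end{equation}
Only the continuity of the flux $uJ$ is needed inside $B_r$. On $\Sigma$
we have $|g|/V\le q\varsigma$. With \eqref{derivatives}, this gives
$u/u_*=1+O(\varsigma)$ and
$\partial_rG=\partial_rg+O(r^{q-1}\varsigma^2)$. Hence, by \eqref{taylor},
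\[
\frac u{u_*}J\cdot\omega=(p-1)r^{2-q}\partial_rG+O(r\varsigma^2).
\]
Since $V/r^q=1/(q\chi)$, the identities \eqref{exactz} yield
$|\partial_\tau z-L_0z|\le CV\varsigma^2\le C\xi S$. By \eqref{Sbounds},
the radial case of Theorem~\ref{linear} applies.
\finproof

\proofof{Claim 3} Choose $k_p>0$ such that
$|\beta^{p-1}-1|\ge k_p|\beta-1|$ for $|\beta-1|\le1/2$. Fix $r_1$ so that
$c_1:=r_1^q/q$ satisfies
\[
c_1\le\min\Big\{\frac d2,\ \frac{n\kappa d}{6q},\
\frac{k_pn\kappa d}{8\Lambda}\Big\}.
\]
For $\xi_0$ small, \eqref{small} gives $|g|\le c_1/2$ on
$[0,T]\times B_{r_1}$. Let $\zeta(\tau):=K_1\ee^{-\Lambda\tau}$. As long
as $\zeta\ge c_1/2$, we have $|g|\le\zeta$ in $B_{r_1}$. Starting from a
later time if necessary, we may therefore assume that $\zeta\le c_1/2$.
The functions
\[
Q^\pm:=V\pm\zeta(\tau)\Big(2-\frac c{c_1}\Big)
\]
have the form $\alpha+\beta c$ with $\beta=1\mp\zeta/c_1\in[1/2,3/2]$. In
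$B_{r_1}$ they satisfy $Q^\pm\ge d/2$ and
$n\kappa Q^\pm-q\beta c\ge n\kappa d/4$. By \eqref{Nquad},
\[
\pm\big(\partial_\tau Q^\pm-\NN[Q^\pm]\big)
\ge\Big(\frac{k_pn\kappa d}{4c_1}-2\Lambda\Big)\zeta\ge0.
\]
The fields $a(\nabla Q^\pm)=\beta^{p-1}y$ are smooth. So the densities of
$Q^+$ and $Q^-$ are respectively a subsolution and a supersolution of
\eqref{fp} in the whole ball, origin included. On the parabolic boundary
$Q^-\le P\le Q^+$. By Lemma~\ref{kato} these inequalities hold inside, and
they give $|g|\le2\zeta$.
\finproof

\proofof{Proposition~\ref{apriori}} Take $\xi_0^2\le r_1$. Let
$0\le\tau\le T$, $r\ge r_1$ and $0<\eta<1$. By \eqref{Zint} and the mean
value theorem, the connected shell $\{r\le|y|\le(1+\eta)r\}$ contains a
point $y'$ with
\[
|g(\tau,y')|\le C|G(\tau,y')|
\le\frac C\eta\big(|z(\tau,r)|+|z(\tau,(1+\eta)r)|\big).
\]
Along the radius from $y'$ to $\partial B_r$, the function $g$ changes by
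at most $C\eta K\ee^{-\Lambda\tau}V(r)^\theta$, by \eqref{derivatives} and
\eqref{Sbounds}. Since $\phi\le CV^\theta$ for $r\ge r_1$, Claims 1 and 2
give
\[
|g|\le C\Big[\frac{K_0+\xi_0K}\eta+\eta K\Big]\ee^{-\Lambda\tau}V^\theta
\qquad\mbox{for }0\le\tau\le T,\ |y|\ge r_1.
\]
By Claim 3 the same bound holds in $B_{r_1}$, with a larger $C$. On
$[-1,0]$ we have $\ee^{\Lambda\tau}N_\theta\le K_0$. Thus
\[
K\le C_2\Big[\frac{K_0+\xi_0K}\eta+\eta K\Big]
\]
with $C_2\ge1$ independent of $\eta$ and $\xi_0$. We choose
$\eta=1/(4C_2)$ and then $\xi_0\le\eta^2$. As $K$ is finite, we obtain
$K\le8C_2^2K_0$.
\finproof

\begin{theorem}[Weighted rates]\label{weighted}
Assume \eqref{range}. Under {\rm (H0)},
$N_1(\tau)=O(\ee^{-\min\{1,\delta\}\tau})$ as $\tau\to\infty$. If
\eqref{Htheta} holds for some $0<\theta\le1$, then
\begin{equation}\label{weighteddecay}
\Big|\frac{u(\tau,y)}{u_*(y)}-1\Big|
\le\frac{C\,\ee^{-\Lambda(\theta)\tau}}{(1+|y|)^{q(1-\theta)}}
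\qquad(\tau\ge0,\ y\in\RR^n).
\end{equation}
\end{theorem}

\proof Recall that $\Lambda(1)=\min\{1,\delta\}$, and set
$\sigma:=\min\{\mu/3,\Lambda(1)/(4q+1)\}$. Let $\xi_0$ and $C_0$ be given
by Proposition~\ref{apriori} for $\theta=1$. By
Proposition~\ref{norate}, we can shift time so that
$K_0=\sup_{[-1,0]}N_1$ satisfies $\ee^2C_0C_1K_0\le\xi_0^{4q+1}$. We show
by induction on the integer $T\ge0$ that
\begin{equation}\label{induction}
N_1(\tau)\le C_0K_0\ee^{-\Lambda(1)\tau}\qquad(-1\le\tau\le T).
\end{equation}
This is clear for $T=0$. If it holds for $T$, then \eqref{stable} gives
\[
N_1(\tau)\le\ee\,C_1C_0K_0\ee^{-\Lambda(1)\tau}\le\xi(\tau)^{4q+1}
\qquad(-1\le\tau\le T+1),
\]
and Proposition~\ref{apriori} yields \eqref{induction} for $T+1$. This
proves the first assertion.

Now assume \eqref{Htheta}, and let $\xi_0$ correspond to this $\theta$. By
the first assertion, \eqref{small} holds for every $T$ after a large
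enough shift of time. By Lemma~\ref{tails}, $N_\theta$ is bounded. Hence
Proposition~\ref{apriori} gives
$N_\theta(\tau)\le C\ee^{-\Lambda(\theta)\tau}$ for large $\tau$, and then
for all $\tau\ge0$. Finally $|u/u_*-1|\le C|g|/V$, again by
Lemma~\ref{tails}.
\finproof

\proofof{Theorem~\ref{main}, estimate \eqref{maindecay}} Apply
\eqref{weighteddecay} with $\theta=\min\{1,\theta_*\}$ and use
\eqref{best}. The $L^1$-bound follows because $u_*$ is integrable.
\finproof

\proofof{Theorem~\ref{general}} By Theorem~\ref{weighted} and
\eqref{rescaling}, the relative error between $\rho(t)$ and
$\rho_{D_*}(t+1/\delta)$ is $O(t^{-\min\{1,1/\delta\}})$. By
\eqref{barpressure}, $t\,\partial_t\ln\rho_{D_*}$ is bounded, so removing
the shift $1/\delta$ costs $O(1/t)$. This proves \eqref{generaldecay}.

By scaling, $\|\rho_D(t+1)-\rho_D(t)\|_{L^1}$ is asymptotic to
$t^{-1}\|\partial_t\rho_D(1)\|_{L^1}$. If $\delta>1$ and $x_0\ne0$, then
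$\|\rho_D(t+1,\cdot-x_0)-\rho_D(t)\|_{L^1}$ is asymptotic to
$t^{-1/\delta}\|x_0\cdot\nabla\rho_D(1)\|_{L^1}$. Both examples satisfy
(H0), so the rate is optimal.
\finproof

The relative entropy used in \cite{ABC,BCS} is
\[
\EE[u|u_*]:=\int_{\RR^n}\big[F(u)-F(u_*)-F'(u_*)(u-u_*)\big]\dd y,\qquad
F''(s)=ms^{-\kappa-1}.
\]

\begin{corollary}[Entropy decay]\label{entropy}
Under {\rm (H1)},
\[
\EE[u(\tau)|u_*]\le C(1+\tau)\,\ee^{-2\Lambda_*\tau},
\]
and the exponent $2\Lambda_*$ is optimal. The factor $1+\tau$ can be
omitted if $\Lambda_*<\lambda(\theta_*)$. If $\delta>p\kappa$, the bound
without this factor holds for large $\tau$ under {\rm (H0)} alone.
\end{corollary}

\proof When $P/V$ lies between two positive constants, $\EE$ is comparable
to $\int g^2u_*V^{-1}\dd y$. At infinity,
$r^{n-1}u_*/V$ is comparable to $r^{-2q\theta_*-1}$. Hence
$\EE\le CN_\theta^2$ for $\theta<\theta_*$. If $\delta>p\kappa$ we take
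$\theta=1$. If $\theta_*\le1$ and $\Lambda_*<\lambda(\theta_*)$, then
$\Lambda(\theta)=1=\Lambda_*$ for $\theta$ slightly below $\theta_*$. In
the remaining case, (H1) and the comparison principle show that $g$ is
bounded, so that $|g|\le C\min\{1,\ee^{-\Lambda_*\tau}V^{\theta_*}\}$.
Integrating this bound gives the factor $1+\tau$. Optimality follows from
\eqref{sharp}, since $\|u-u_*\|_{L^1}^2\le C\EE$ by the Cauchy--Schwarz
inequality.
\finproof

\section{Optimality of the rate}\label{sec:optimal}
It remains to prove \eqref{sharp}. By \eqref{Ltheta} and \eqref{best}, one
of the following cases occurs.
\begin{itemize}
\item[(A)] $\Lambda_*=\lambda(\min\{1,\theta_*\})$. We then set $i=0$.
\item[(B)] $\Lambda_*=1$ and $\theta_*>1/p$. We then set $i=1$.
\end{itemize}
The shifted Barenblatt solutions used for Theorem~\ref{general} do not
satisfy (H1) in general. Instead we choose data for which $z$, or an odd
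part of $P$, keeps a sign, and we bound it from below on a compact set.

\begin{lemma}[Strict subsolutions]\label{subsolution}
For every $\nu>\Lambda_*$ there are an interval
$[r_-,r_+]\subset(0,\infty)$ and a smooth function $\varphi$, positive
inside it and zero at its ends, such that $(L_i+\nu)\varphi>0$ on
$[r_-,r_+]$.
\end{lemma}

\proof We may take $\nu$ close to $\Lambda_*$. Consider first case (A)
with $\theta_*\le1$. Let $k:=\kappa(p-1)/q$, and choose $\epsilon>0$ with
$4k\epsilon^2\le\nu-\lambda(\theta_*)$. Set
\[
\varphi:=r^{q\theta_*}\cos^2\big(\epsilon\ln(r/R)\big)\qquad
\mbox{for }|\epsilon\ln(r/R)|\le\pi/2.
\]
By \eqref{Linfty}, $(L_\infty+\nu)\varphi\ge2k\epsilon^2r^{q\theta_*}$.
Since $(L_0-L_\infty)\varphi=o(r^{q\theta_*})$ as $R\to\infty$, a large
$R$ will do.

Otherwise let $\psi:=V$ in case (A) and $\psi:=r^{q-1}$ in case (B). Then
$L_i\psi=-\Lambda_*\psi$, and we may assume
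$\Lambda_*<\nu<\lambda(\theta_*)+i\mu$. As $r\to0$ and as $r\to\infty$, we
have $\phi_{\theta_*}/\psi\to\infty$, and
$(L_i+\nu)\phi_{\theta_*}$ is negative by \eqref{ends}. For small
$\epsilon>0$, the function $\varphi:=\psi-\epsilon\phi_{\theta_*}$ is
therefore positive somewhere, negative near $0$ and $\infty$, and
satisfies $(L_i+\nu)\varphi>0$ everywhere. We restrict it to a component
of $\{\varphi>0\}$.
\finproof

In view of \eqref{maindecay}, it suffices to find one datum satisfying
(H1) such that, for every $\nu>\Lambda_*$,
\begin{equation}\label{lower}
\liminf_{\tau\to\infty}\ee^{\nu\tau}\|u(\tau)-u_*\|_{L^1}>0.
\end{equation}
By Proposition~\ref{norate} and Lemma~\ref{regularity}(ii), $g(\tau)\to0$
in $C^3$ on compact subsets of $\RR^n\setminus\{0\}$.
\medskip

\proofof{\eqref{sharp}, case {\rm (A)}} Let $\rho_0$ be a small, smooth,
radial, compactly supported perturbation of $u_*$ with the same mass, such
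that $Z(0,\cdot)\ge0$ and $Z(0,\cdot)\not\equiv0$. Then (H1) holds and $u$
is radial.

For $\tau,r>0$ we have $J\cdot\omega=\mathsf a\,\partial_rg$, where
$\mathsf a$ is the difference quotient of $s\mapsto|s|^{p-2}s$ between
$\partial_rV>0$ and $\partial_rP$. It is positive and continuous.
Differentiating $g=V\Gamma^{-1}(G/V)$ gives
$\partial_rg=\mathsf b_1\partial_rG+\mathsf b_2G$, with continuous
coefficients and $\mathsf b_1>0$. As $\tau\to\infty$,
\[
\mathsf a\to(p-1)r^{2-q},\qquad\mathsf b_1\to1,\qquad\mathsf b_2\to0,
\]
locally uniformly in $r>0$. So \eqref{exactz} is a linear parabolic
equation $\partial_\tau z=\tilde L_0z$, satisfied classically, whose
coefficients converge locally uniformly to those of $L_0$.

Since $G$ is a multiple of $\partial_rZ$, the corresponding equation for
$Z$ has no term of order zero. The function $Z$ is continuous up to
$\tau=0$, and tends to zero as $r\to0$ and as $r\to\infty$, uniformly in
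time. The weak and strong maximum principles give $Z>0$ for all
$\tau,r>0$.

Let $\varphi$ be as in Lemma~\ref{subsolution}. There is $\tau_1$ such
that $(\tilde L_0+\nu)\varphi>0$ on $[r_-,r_+]$ for $\tau\ge\tau_1$. By
comparison, $z\ge k\,\ee^{-\nu\tau}\varphi$ there, for some $k>0$. As
$|Z|\le C\|u-u_*\|_{L^1}$, this proves \eqref{lower}.
\finproof

\proofof{\eqref{sharp}, case {\rm (B)}} Fix a unit vector $\vv$ and a
profile $u_D$, with pressure $V_0=d_0+c$. Let
$\eta:=\min\{\epsilon_1,d_0/2\}$, where $\epsilon_1$ is the constant of
Lemma~\ref{regularity} for $V_0$. For small $\epsilon>0$, define $\rho_0$
by its pressure,
\[
P(0,y):=V_0(y)+\max\big\{-\eta,\min\{\eta,\,c(y-\epsilon\vv)-c(y)\}\big\}.
\]
Then (H1) holds, and $|P-V_0|\le\eta$ at all times. Let
$h(\tau,y):=P(\tau,\hat y)-P(\tau,y)$. In the half-space $y\cdot\vv>0$ we
have $h\ge0$ initially, hence at all times by Lemma~\ref{kato}.

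We first check that $h$ does not vanish identically. The datum $\rho_0$
lies between $u_D$ and $u_D(\cdot-\epsilon\vv)$, which differ by at most
$C\epsilon u_D$. It coincides with the latter on a ball whose radius tends
to infinity as $\epsilon\to0$. Since
$u_D(y-\epsilon\ee^{-\tau}\vv)$ solves \eqref{fp}, (K1) gives
\[
\|u(1)-u_D(\cdot-\epsilon\ee^{-1}\vv)\|_{L^1}
\le\|\rho_0-u_D(\cdot-\epsilon\vv)\|_{L^1}=o(\epsilon).
\]
The odd part of $u_D(\cdot-\epsilon\ee^{-1}\vv)$ has norm at least
$\epsilon/C$ in $L^1(\{1<|y|<2\})$. So we can fix $\epsilon$ such that
$h(1)\not\equiv0$ on this annulus.

On any annulus where $P$ is smooth and
$|\nabla P-\nabla c|\le\frac12|\nabla c|$, we have
\[
\partial_\tau h=\tilde Lh,\qquad\tilde L:=\int_0^1\NN'[P+sh]\dd s,
\]
where $\NN'$ denotes the linearisation of $\NN$. The operator $\tilde L$
is uniformly elliptic with smooth coefficients. It commutes with the
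reflection, which exchanges $s$ and $1-s$. By Lemma~\ref{regularity}(ii)
for $V_0$, this applies on $\{1\le|y|\le2\}$ for all $\tau\ge1$. The
strong maximum principle gives $h>0$ in the open half-annulus for all
$\tau>1$.

Now let $V$ and $L$ correspond to the mass of $\rho_0$, and let $\varphi$
be as in Lemma~\ref{subsolution}. Take an annulus whose interior contains
both $\{1\le|y|\le2\}$ and $\Omega:=\{r_-\le|y|\le r_+\}$. There
$\tilde L$ is defined for large $\tau$, and its coefficients converge in
$C^1$ to those of $L$. The function
$(\tilde L-L)(\varphi\,\omega\cdot\vv)$ is odd under the reflection and
tends to zero in $C^1(\Omega)$, so it is $o(1)\,\omega\cdot\vv$. By
\eqref{harmonic}, $\ee^{-\nu\tau}\varphi\,\omega\cdot\vv$ is thus a
subsolution of $\partial_\tau-\tilde L$ in $\Omega\cap\{y\cdot\vv>0\}$ for
$\tau\ge\tau_1$, if $\tau_1$ is large. The strong maximum principle, and
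Hopf's lemma on the hyperplane, give $h(\tau_1)\ge k\,\omega\cdot\vv$ on
this set for some $k>0$. By comparison,
$h\ge k'\ee^{-\nu\tau}\varphi\,\omega\cdot\vv$ there for $\tau\ge\tau_1$,
with $k'>0$. Since $\|h\|_{L^1(\Omega)}\le C\|u-u_*\|_{L^1}$, this proves
\eqref{lower} and completes the proof of Theorem~\ref{main}.
\finproof

\end{document}
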